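\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eqr}[1]{(\ref{#1})}

\title[A short proof of quantitative uniqueness]{A short proof of quantitative uniqueness for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

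\begin{document}

\begin{abstract}
We prove the effective uniqueness theorem of Colding and Minicozzi for cylindrical blowups, with exponent $1/3$, by applying Huisken's monotonicity formula to an explicit polynomial. No Lojasiewicz inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of a mean curvature flow (MCF) $M_s \subset \RR^{n+1}$ are studied by magnifying the flow parabolically and passing to a limit. The result is a tangent flow if the center of magnification is a fixed point of space-time, and a limit flow if the center may move. These limits are taken along subsequences, so a cylinder that arises in this way could conceivably have an axis that depends on the subsequence.

Colding and Minicozzi ruled this out for tangent flows in \cite{CM2}. In \cite{CM3} they made the result effective and used it to answer a question of White about moving centers. We give a short proof of the two theorems of \cite{CM3} that is independent of \cite{CM2}.

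\vskip1mm
We begin with the answer to White's question. Fix $1 \leq k \leq n$ and $\cC = \Sph^k_{\sqrt{2k}} \times \RR^{n-k}$. Let $M_s$, $s \in [-1,1]$, be a MCF with bounded entropy and with these two properties:
\begin{enumerate}
\item[(A)] One of its tangent flows at $(0,0)$ is the multiplicity one cylinder $\sqrt{-s}\,\cC$.
\item[(B)] For some $x_i \to 0$, $s_i \to 0$, $\mu_i \to 0$ and some rotation $\cO$, the hypersurfaces $\mu_i^{-1}\,(M_{s_i - \mu_i^2} - x_i)$ have $\cO(\cC)$ as a smooth multiplicity one limit.
\end{enumerate}

\begin{Thm}[\cite{CM3}] \label{t:AB}
Properties (A) and (B) force $\cO(\cC) = \cC$.
\end{Thm}

This follows from an estimate for the rescaled MCF $\Sigma_t$, which moves with velocity $\phi = \mathbf{H} + \frac12\, x^{\perp}$, where $\mathbf{H}$ is the mean curvature vector. The rescaled flow decreases the Gaussian area $F$. This functional and the entropy $\lambda$ of \cite{CM1} are
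\begin{align}
F(\Sigma) = (4\pi)^{-\frac n2} \int_{\Sigma} \e^{-\frac{|x|^2}{4}} \, , \qquad
\lambda(\Sigma) = \sup_{r>0,\; x_0 \in \RR^{n+1}} F(x_0 + r\,\Sigma) \, .
\end{align}
All hypersurfaces below have entropy at most $\lambda_0$, and constants may depend on $n$ and $\lambda_0$. A flow is either smooth and properly embedded or, more generally, a unit-regular integral Brakke flow.

\begin{Def}
We write $\dist_R(\Sigma,\Gamma) \leq \epsilon$ when $B_R \cap \Sigma$ is a normal graph over part of $\Gamma$ and the graph function has $C^{2,\alpha}$ norm at most $\epsilon$.
\end{Def}

The main theorem bounds the motion of a flow that starts near $\cC$, however long it runs.

\begin{Thm} \label{t:close}
Given $R_2 > 2n$, there are $c, \epsilon_1, \epsilon_2 > 0$ and $R_1 > 2n$ with the following property. Let $\Sigma_t$, $t \in [t_1,t_2]$, be a rescaled MCF with
\begin{enumerate}
\item $\dist_{R_1}(\Sigma_{t_1}, \cC) \leq \epsilon_1$, and
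\item $|F(\Sigma_{t_i}) - F(\cC)| \leq \epsilon_2$ for $i = 1,2$.
\end{enumerate}
Then, for every $t \in [t_1+1,t_2]$,
\begin{align} \label{e:main}
\dist_{R_2}(\Sigma_t, \Sigma_{t_1+1}) \leq c\, \left( F(\Sigma_{t_1}) - F(\Sigma_{t_2}) \right)^{\frac13} \, .
\end{align}
\end{Thm}

The right side of \eqr{e:main} is at most $c\,|F(\Sigma_{t_1}) - F(\cC)|^{1/3} + c\,|F(\Sigma_{t_2}) - F(\cC)|^{1/3}$. Thus Theorem \ref{t:close} contains the effective uniqueness theorem of \cite{CM3}, where the exponent is not specified and (1) is assumed on all of $[t_1,t_1+2]$.

\vskip1mm
The proof in \cite{CM3}, like the earlier qualitative version of Gianniotis and Haslhofer \cite{GH}, rests on the Lojasiewicz inequality of \cite[Theorem 6.1]{CM2}, whose proof takes up most of that paper and builds on \cite{CIM}. Other proofs of uniqueness are due to Zhu \cite{Z}, by a perturbative Lojasiewicz inequality; to Ghosh \cite{G}, by comparison flows and a three-annulus lemma, following Sz\'ekelyhidi; and to Bamler and Lai \cite{BL}, who reduce the flow to ordinary differential inequalities and also obtain the qualitative form of Theorem \ref{t:close}. All of these work with graphs on balls that grow as the flow approaches the cylinder.

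Here the flow needs to be a graph only on one fixed ball, and the graph equation is never expanded. We work instead with the quadratic polynomial $q$ that defines the cylinder. It satisfies an exact equation on every hypersurface, graphical or not. This leads to a monotone quantity whose decrease bounds the rotation of the axis linearly; see Proposition \ref{p:mono}. The outside results that we use are Huisken's formula, White's local regularity theorem, compactness and constancy for integral varifolds, and interior estimates for elliptic and parabolic equations. We do not recover the Lojasiewicz inequality, or the bound on the length of the flow line that \cite{CM3} derives from it along the way.

Several of the ideas have precedents. The quadratic ODE for the neutral mode goes back to work on the semilinear heat equation, \cite{FK}, and appears for MCF in \cite{ADS,SX,BL}; its static form is the second order obstruction in \cite{Z}. Inequality \eqr{e:D1} is a polynomial version of the non-concentration estimate of Sun, Wang and Xue \cite{SWX}. Choosing the best fitting model and passing to a normalized limit, as in Lemma \ref{l:gap}, is a classical device; see \cite{S2} and, for a recent use in MCF, \cite{FH}.

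\section{Model case}

The following ODE serves only as motivation. The neutral deformations of a cylinder are rotations and quadratic changes of the radius. If $P$ records the axis and $u$ the size of the quadratic term, then the expected dynamics are
\begin{align}
u' = -u^2 \, , \qquad |P'| \leq u^2 \, .
\end{align}
The first equation is the gradient flow of $u^3/3$, which plays the role of $F$. But $u$ itself is also monotone, and $|P(t) - P(s)| \leq u(s) - u(t)$ for $s \leq t$, whatever the sign of $u$. The nonzero solutions are $u = 1/(t-t_0)$, so $|u| \leq 1/T$ at distance at least $T$ from both ends of the time interval. Hence the motion away from the ends is $O(1/T)$. Near the ends, one uses that a gradient flow whose energy drops by $\delta$ moves at most $\sqrt{T\delta}$ in time $T$. The two bounds balance at $T = \delta^{-1/3}$.

\subsection{A discrete version}

This is the form in which the argument will be used. Here $\ell_j$ and $I_j$ stand for $u$ and $u^2$.

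\begin{Lem} \label{l:discrete}
Let $A \geq 1$, $0 < \delta \leq 1$ and let $m \geq 8\,\delta^{-1/3}$ be an integer. Suppose that numbers $\ell_j \in \RR$, $I_j \geq 0$ and matrices $P_j$, for $0 \leq j \leq m$, satisfy
\begin{align}
I_j + |P_{j+1} - P_j| \leq \ell_j - \ell_{j+1} \quad (j<m) \, , \qquad |\ell_j| \leq A\, \min \big\{ 1, \sqrt{I_j} + \delta \big\} \, .
\end{align}
Then there are indices $a \leq b$, with $a$ and $m-b$ at most $4\,\delta^{-1/3}$, so that
\begin{align} \label{e:ab}
\sqrt{I_a} + \sqrt{I_b} + |P_a - P_b| \leq C(A)\, \delta^{\frac13} \, .
\end{align}
\end{Lem}

\begin{proof}
For an integer $1 \leq T \leq m/4$, set $X(T) = T\,(\ell_T - \ell_{m-T})$. Summing over $T \leq j < m-T$, we find $a \in [T,2T)$ and $b \in [m-2T,m-T)$ with
\begin{align} \label{e:pigeon}
I_a ,\, I_b \leq X(T)/T^2 \, , \qquad |P_a - P_b| \leq X(T)/T \, .
\end{align}
If $T \leq \delta^{-1/3}$, then, since $\ell_j$ is non-increasing,
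\begin{align}
X(2T) \leq 2T\,(\ell_a - \ell_b) \leq 4A\, \big( \sqrt{X(T)} + 1 \big) \, .
\end{align}
As $X(1) \leq 2A$, induction gives $X(T) \leq 64A^2$ for all powers of two up to and including the first that exceeds $\delta^{-1/3}$. Use \eqr{e:pigeon} for this last $T$.
\end{proof}

\section{A monotone quantity near a cylinder}

We write $[f] = [f]_{\Sigma} = (4\pi)^{-n/2} \int_{\Sigma} f\, \e^{-|x|^2/4}$, and $[f]_t$ when $\Sigma = \Sigma_t$. The entropy bound gives Euclidean area growth. Therefore $[\,|x|^d\,] \leq C(d)$ for every $d \geq 0$, and Gaussian integrals of polynomials are continuous under local convergence of $\Sigma$ as a measure.

Let $\cP$ be the compact manifold of orthogonal projections of $\RR^{n+1}$ with rank $k+1$. Its tangent space $T_P\cP$ consists of the symmetric matrices that map the range of $P$ into the kernel, and the kernel into the range. Given $P \in \cP$, set
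\begin{align}
z = Px \, , \qquad y = x - Px \, , \qquad q = |z|^2 - 2k \, , \qquad h = |y|^2 - 2(n-k) \, .
\end{align}
We write $q_P$ when $P$ needs to be shown. Let $P_*$ be the projection for which $q_* = q_{P_*}$ vanishes on $\cC$. Finally, fix the weight $w = (1+|x|^2)^6$.

\begin{Def}
$\Sigma$ is \emph{$\epsilon$-close} if, in $B_{1/\epsilon}$, it coincides with the multiplicity one normal graph of a function on $\cC$ with $C^3$ norm at most $\epsilon$.
\end{Def}

We choose the axis by least squares. Let $g = g(\Sigma,P)$ be the gradient of the function $P \mapsto \frac12\,[q_P^2]_{\Sigma}$ on $\cP$, so that
\begin{align} \label{e:g}
\langle g, B \rangle = [\, q\, \langle Bx,x \rangle \,] \qquad \text{for } B \in T_P\cP \, .
\end{align}
On $\cC$ we have $q_P = \langle (P-P_*)x,x\rangle$. No nonzero quadratic form vanishes on $\cC$, since the union of the dilates of $\cC$ is dense. Hence $[q_P^2]_{\cC} \geq |P-P_*|^2/C$, and $P_*$ is the unique minimum and is nondegenerate. This persists under $C^2$ small perturbations of the function. Thus, if $\Sigma$ is $\epsilon$-close and $\epsilon$ is small, then $[q_P^2]_{\Sigma}$ has a unique minimizer $P(\Sigma)$, which tends to $P_*$ as $\epsilon \to 0$, and
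\begin{align} \label{e:axis}
|P - P(\Sigma)| \leq C\, |g(\Sigma,P)| \qquad \text{for all $P$ in a fixed neighborhood of $P_*$} \, .
\end{align}

The next proposition is the heart of the proof. The term $[qh]$ in it corresponds to $u$ in the model case.

\begin{Pro} \label{p:mono}
There are $K, \sigma, c_0 > 0$ so that the following holds for all small $\epsilon > 0$. For $\epsilon$-close $\Sigma$, set
\begin{align}
\Lambda(\Sigma) = [\, K + q\,h + \sigma\, q^2 w \,]_{\Sigma} \, , \qquad \text{where } P = P(\Sigma) \, .
\end{align}
If a rescaled MCF $\Sigma_t$ is $\epsilon$-close for $t \in [0,1]$, and $P_j = P(\Sigma_j)$, then
\begin{align}
c_0 \left( [\,q_{P_0}^2\, w\,]_0 + |P_1 - P_0| \right) \leq \Lambda(\Sigma_0) - \Lambda(\Sigma_1) \, .
\end{align}
\end{Pro}

\subsection{Polynomial test functions}

Let $D$ be the Euclidean gradient, $\nabla$ the tangential gradient and $\nu$ a unit normal, whose sign will not matter. The weighted form of Huisken's monotonicity formula, \cite{H,I}, states that for $\psi \geq 0$ and $s \leq t$
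\begin{align} \label{e:huisken}
[\psi]_t - [\psi]_s \leq \int_s^t \cD\psi \, , \qquad \text{where } \cD\psi = \big[\, \langle D\psi, \phi \rangle - \psi\, |\phi|^2 \,\big] \, .
\end{align}
Set $E = [\,|\phi|^2\,]$. Then $\cD 1 = -E$, so $\int_s^t E \leq F(\Sigma_s) - F(\Sigma_t)$. By a cutoff argument, \eqr{e:huisken} holds for every $C^1$ function $\psi \geq 0$ on $\RR^{n+1}$ such that $\psi$ and $D\psi$ grow polynomially, and $[\psi\,|\phi|^2]$ is integrable in time. So all integrals below are finite at almost every time, and we compute at such times.

For a function $f$ on $\RR^{n+1}$, define $\cA f = \dv_{\Sigma} Df - \frac12\, \langle x, Df \rangle$. The first variation formula reads $[\, \dv_{\Sigma} Y - \frac12 \langle x, Y\rangle \,] = -[\langle \phi, Y \rangle]$. Taking $Y = v\,Du - u\,Dv$ for polynomials $u$ and $v$ gives
\begin{align} \label{e:green}
\cD(uv) = \big[\, u\,\cA v - v\,\cA u + 2u\, \langle Dv, \phi \rangle - uv\,|\phi|^2 \,\big] \, .
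\end{align}
Given $P$, define the tilt $\theta = |\nu - P\nu| \leq 1$ and the weighted energy
\begin{align}
N = \big[\, \big( q^2 + |\nabla q|^2 + \tfrac12\, q^2\, |\phi|^2 \big)\, w \,\big] \, .
\end{align}
The next lemma does not require $\Sigma$ to be near a cylinder.

\begin{Lem} \label{l:poly}
For every $P \in \cP$, and every $B \in T_P\cP$ with $|B| = 1$,
\begin{align}
4\,\theta^2 &\leq q^2 + |\nabla q|^2 \, , \label{e:tilt} \\
\cD(q^2 w) &\leq -N + C_0\, [q^2] \, , \label{e:D1} \\
\cD(q\,h) &\leq -2\, [\,(h+q)\,\theta^2\,] + C\, \sqrt{N E} \, , \label{e:D2} \\
\cD(q\, \langle Bx,x \rangle) &\leq C\, (N + E) \, . \label{e:D3}
\end{align}
\end{Lem}

\begin{proof}
Since $Dq = 2z$ and $\dv_{\Sigma} z = k+1-|P\nu|^2 = k + \theta^2$, we have the exact equation
\begin{align} \label{e:Aq}
\cA q = -q + 2\,\theta^2 \, .
\end{align}
Moreover, $|\nabla q|^2 = 4\,(|z|^2 - \langle z, P\nu \rangle^2) \geq 4\,|z|^2\,\theta^2 = 4\,(q+2k)\,\theta^2$. Together with $4\,|q|\,\theta^2 \leq q^2 + 4\,\theta^2$ and $k \geq 1$, this gives \eqr{e:tilt}. It follows that $4\,|q|\,\theta^2 \leq 2q^2 + |\nabla q|^2$, and so
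\begin{align}
\cA(q^2) = -2q^2 + 4q\,\theta^2 + 2\,|\nabla q|^2 \geq |\nabla q|^2 - 4q^2 \, .
\end{align}
Now use \eqr{e:green} with $u = q^2$ and $v = w$. As $2\,\langle Dw,\phi \rangle \leq \frac12\, w\,|\phi|^2 + 2\,|Dw|^2/w$,
\begin{align}
\cD(q^2 w) \leq -N + \big[\, q^2\, \big( \cA w + 5w + 2\,|Dw|^2/w \big) \,\big] \, .
\end{align}
We have $\cA w = -6w + O(w^{5/6})$ and $|Dw|^2/w = O(w^{5/6})$. The factor multiplying $q^2$ is therefore bounded above by some $C_0 > 0$, which proves \eqr{e:D1}.

For any symmetric matrix $B$, the polynomial $f = \langle Bx,x \rangle - 2\tr B$ satisfies $\cA f = -f - 2\,\langle B\nu,\nu \rangle$. When this and \eqr{e:Aq} are inserted in \eqr{e:green}, the terms $\pm qf$ cancel:
\begin{align} \label{e:key}
\cD(qf) = -2\, \big[\, f\,\theta^2 + q\, \langle B\nu,\nu \rangle \,\big] + \big[\, 2q\, \langle Df,\phi \rangle - qf\,|\phi|^2 \,\big] \, .
\end{align}
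Since $|f| + |Df| \leq C\,|B| \sqrt{w}$, the Cauchy-Schwarz inequality bounds the last bracket by $C\,|B| \sqrt{NE}$. If $B = \Id - P$, then $f = h$ and $\langle B\nu,\nu \rangle = \theta^2$, which gives \eqr{e:D2}. If $B \in T_P\cP$ and $|B|=1$, then $\tr B = 0$ and $|\langle B\nu,\nu \rangle| = 2\,|\langle BP\nu, \nu - P\nu \rangle| \leq 2\,\theta$, so \eqr{e:D3} follows from \eqr{e:tilt}.
\end{proof}

\subsection{The sign of the main term}

Near the cylinder, the first term on the right of \eqr{e:D2} will absorb a multiple of the last term in \eqr{e:D1}. This is a statement about a single hypersurface.

\begin{Lem} \label{l:gap}
Given $\eta > 0$, there is $\epsilon_0 > 0$ so that if $\Sigma$ is $\epsilon_0$-close and $|P - P_*| \leq \epsilon_0$, then
\begin{align} \label{e:gap}
\tfrac1k\, [q^2] \leq 2\, [\,(h+q)\,\theta^2\,] + \eta\, N + \epsilon_0^{-1}\, \big( E + |g|^2 \big) \, .
\end{align}
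\end{Lem}

\begin{proof}
Suppose that \eqr{e:gap} fails for a sequence $\Sigma^i$ with $\epsilon_0 = 1/i$. After small rotations, $P = P_*$ and $\Sigma^i \to \cC$ locally in $C^3$. Set $M_i^2 = [\,(q^2 + |\nabla q|^2)\,w\,]_{\Sigma^i}$, so that $M_i^2 \leq N$. By \eqr{e:tilt}, both $[q^2]$ and $[\,|h+q|\,\theta^2\,]$ are at most $C M_i^2$. The failure of \eqr{e:gap} therefore gives
\begin{align} \label{e:small}
M_i > 0 \, , \qquad E + |g|^2 \leq C\, M_i^2 / i \, .
\end{align}

Let $\cL = \Delta - \frac12\, \langle x, \nabla \,\cdot\, \rangle$ be the drift Laplacian, so that $\cL q = \cA q + \langle \phi, Dq \rangle$. By \eqr{e:Aq}, the function $u_i = q/M_i$ on $\Sigma^i$ satisfies
\begin{align}
\cL u_i + u_i = 2\, \big( \theta^2 + \langle \phi, z \rangle \big) / M_i \, .
\end{align}
The right side tends to zero in $L^2_{loc}$. This follows from \eqr{e:small}, since $\theta \to 0$ locally uniformly and $\theta/M_i$ is bounded in $L^2_{loc}$. Interior elliptic estimates now bound $u_i$ in $W^{2,2}_{loc}$. Viewed as functions on $\cC$, a subsequence converges strongly in $W^{1,2}_{loc}$ to a solution of $\cL u = -u$ that lies in the Gaussian space $W^{1,2}(\cC)$. Nothing is lost at infinity in the integrals that we need, because the weight in $M_i$ gives
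\begin{align} \label{e:tail}
\big[\, (1+|x|^2)\, \big( u_i^2 + \theta^2/M_i^2 + |u_i| \big)\, \mathbf{1}_{\{|x| > R\}} \,\big]_{\Sigma^i} \leq C/R \qquad \text{for } R \geq 1 \, .
\end{align}

On $\cC$, the product of a spherical harmonic of degree $l$ and a Hermite polynomial of degree $d$ is an eigenfunction of $-\cL$ with eigenvalue $\frac{l(l+k-1)}{2k} + \frac d2$, and these products are complete. The eigenvalue is one only for $(l,d) = (0,2)$ and $(1,1)$. Hence, in suitable orthonormal coordinates $y_j$ on the axis,
\begin{align}
u = \sum_j a_j\, (y_j^2 - 2) + \langle Bx,x \rangle \qquad \text{with } B \in T_{P_*}\cP \, .
\end{align}
By \eqr{e:g}, \eqr{e:small} and \eqr{e:tail}, $u$ is orthogonal to $\langle Bx,x \rangle$. This function is odd in $z$, so $B = 0$.

For a unit vector $v$ along the axis, $\langle \nabla q, v \rangle = -2\, \langle z,\nu \rangle\, \langle \nu, v \rangle$. Since $\langle z,\nu \rangle^2 \to 2k$ locally uniformly and $u$ depends only on $y$, it follows that $8k\,\theta^2/M_i^2 \to |\nabla u|^2$ in $L^1_{loc}$. Divide the reverse of \eqr{e:gap} by $M_i^2$ and pass to the limit to get
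\begin{align} \label{e:contra}
\tfrac1k\, [u^2]_{\cC} \geq \tfrac{1}{4k}\, [\, h\, |\nabla u|^2 \,]_{\cC} + \eta \, .
\end{align}
However, $|\nabla u|^2 = 4 \sum a_j^2\, y_j^2$ and $h = \sum (y_j^2 - 2)$, and the functions $y_j^2 - 2$ are orthogonal to each other and to the constants. Thus
\begin{align}
[\, h\, |\nabla u|^2 \,]_{\cC} = 4 \sum_j a_j^2\, [\,(y_j^2-2)^2\,]_{\cC} = 4\,[u^2]_{\cC} \, ,
\end{align}
which contradicts \eqr{e:contra}.
\end{proof}

\subsection{The proof of monotonicity}

\begin{proof}[Proof of Proposition \ref{p:mono}]
Until the last step, all quantities are computed with the fixed projection $P = P_0$. Set
\begin{align}
I(t) = [q^2 w]_t \, , \qquad g(t) = g(\Sigma_t,P_0) \, , \qquad \kappa = I(0) + F(\Sigma_0) - F(\Sigma_1) \, .
\end{align}
Then $g(0) = 0$. As $\epsilon \to 0$, we have $\kappa \to 0$ and $P_0, P_1 \to P_*$. The constants below do not depend on $\epsilon$. By \eqr{e:huisken} and \eqr{e:D1}, $I(t) - I(s) + \int_s^t N \leq C_0 \int_s^t I$ for $s \leq t$. Gronwall's inequality gives $I(t) \leq \e^{C_0}\, I(s)$. Since $I \leq N$, we conclude that
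\begin{align} \label{e:gronwall}
\e^{-C_0}\, I(1) \leq \int_0^1 N \, , \qquad \int_0^1 (N + E) \leq C\,\kappa \, .
\end{align}

\vskip1mm
\noindent
{\bf Step 1}: \emph{The axis moves by at most $C\kappa$.} Let $B \in T_{P_0}\cP$ have $|B| = 1$. The polynomial $\psi = 1 + q\,\langle Bx,x \rangle + q^2 w$ is positive, and $\cD\psi \leq C\,(N+E)$ by Lemma \ref{l:poly}. Since $[\psi]_t = F(\Sigma_t) + \langle g(t),B \rangle + I(t)$, \eqr{e:huisken} and \eqr{e:gronwall} give $\langle g(t),B \rangle \leq C\,\kappa$. As $B$ is arbitrary, this and \eqr{e:axis} yield
\begin{align} \label{e:rot}
\sup_{[0,1]} |g| \leq C\,\kappa \, , \qquad |P_1 - P_0| \leq C\,\kappa \, .
\end{align}

\vskip1mm
\noindent
{\bf Step 2}: \emph{Monotonicity with the axis fixed.} Set $\sigma_0 = 1/(k\,C_0)$. Add \eqr{e:D2} to $\sigma_0$ times \eqr{e:D1}, and apply Lemma \ref{l:gap} with $\eta = \sigma_0/4$. For $K_0$ large,
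\begin{align}
\cD(qh + \sigma_0\, q^2 w) &\leq -\tfrac34\,\sigma_0\, N + C \sqrt{NE} + \epsilon_0^{-1} \big( E + |g|^2 \big) \notag \\
&\leq -\tfrac12\,\sigma_0\, N + K_0\, \big( E + |g|^2 \big) \, .
\end{align}
Since $h^2 \leq Cw$, we can also choose $K_0$ so that $\psi = K_0 + qh + \sigma_0\, q^2 w$ is positive. The constant term contributes $-K_0E$ to $\cD\psi$. So \eqr{e:huisken}, \eqr{e:gronwall} and \eqr{e:rot} give
\begin{align}
[\psi]_1 - [\psi]_0 \leq -\gamma\, I(1) + C\,\kappa^2 \, , \qquad \text{where } \gamma = \tfrac12\,\sigma_0\, \e^{-C_0} \, .
\end{align}
Define $K = K_0 + \gamma$, $\sigma = \sigma_0 + \gamma$ and, for any $P$, $W_P = K + q_P\, h_P + \sigma\, q_P^2\, w$. Then $W_{P_0} = \psi + \gamma\,(1 + q^2 w)$, and $[1+q^2w]_1 - [1+q^2w]_0 = I(1) - \kappa$. Therefore
\begin{align} \label{e:fixed}
[W_{P_0}]_1 - [W_{P_0}]_0 \leq -\gamma\,\kappa + C\,\kappa^2 \, .
\end{align}

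\vskip1mm
\noindent
{\bf Step 3}: \emph{Updating the axis.} The reflection $2P_* - \Id$ preserves $\cC$, so conjugation by it preserves the function $P \mapsto [W_P]_{\cC}$. This conjugation fixes $P_*$ and acts as $-1$ on $T_{P_*}\cP$. Hence $P_*$ is a critical point of the function. As $\epsilon \to 0$, the functions $P \mapsto [W_P]_1$ converge to it in $C^1(\cP)$, and so
\begin{align}
\big|\, [W_{P_1}]_1 - [W_{P_0}]_1 \,\big| \leq o(1)\, |P_1 - P_0| \leq o(1)\, \kappa \, .
\end{align}
With \eqr{e:fixed}, this gives $\Lambda(\Sigma_0) - \Lambda(\Sigma_1) \geq \gamma\,\kappa/2$ for small $\epsilon$. The proposition follows, since $I(0) + |P_1 - P_0| \leq C\,\kappa$.
\end{proof}

\section{Applications to mean curvature flow}

It remains to keep the flow $\epsilon$-close, so that Proposition \ref{p:mono} can be iterated, and to turn integral bounds into pointwise ones. We measure the distance to the fixed cylinder $\cC$ by $Q(t) = [q_*^2]_t$.

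\subsection{Closeness to the cylinder}

We use White's local regularity theorem \cite{W} (see also \cite{SW} for unit-regular flows) in the following standard form. Suppose that MCFs on $[s_0,s_1]$ with bounded entropy converge as measures, uniformly in time, to a smooth properly embedded flow of multiplicity one. Then they are eventually smooth, and converge smoothly, on each compact subset of $\RR^{n+1} \times (s_0,s_1]$. The final time is included because the hypothesis in \cite{W} is an upper bound on Gaussian density ratios, and these are computed at earlier times.

\begin{Lem} \label{l:reg}
Given $\epsilon > 0$, there is $\eta > 0$ so that the following holds. Let $\Sigma_t$ be a rescaled MCF on $[s,s+\frac12]$ with $Q(s) \leq \eta$ and $|F(\Sigma_t) - F(\cC)| \leq \eta$ for all $t$. Then, for $t \in [s+\frac14, s+\frac12]$, the flow is smooth in $B_{1/\epsilon}$ and is $\epsilon$-close.
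\end{Lem}

\begin{proof}
Take any sequence of such flows with $s = 0$ and $\eta \to 0$. For a subsequence, the initial slices converge to a measure $\mu$, which is supported in $\cC$ and has $F(\mu) = F(\cC)$. If $\psi \in C^1_c$ and $|\psi| \leq 1$, then \eqr{e:huisken} applied to $1 \pm \psi$ gives
\begin{align}
\big|\, [\psi]_t - [\psi]_0 \,\big| \leq 2\,\eta + C(\psi)\, \sqrt{\eta} \, .
\end{align}
So the slices converge to $\mu$ uniformly in $t$. In each flow, choose a slice with $E \leq 4\,\eta$. Allard's compactness theorem, \cite[\S 42]{S1}, applied to these slices shows that $\mu$ is an integral varifold that is stationary for $F$. The cylinder is connected and is also stationary for $F$, so the constancy theorem, \cite[\S 41]{S1}, makes $\mu$ a constant multiple of $\cC$. The multiple is one, because $F(\mu) = F(\cC)$. By White's theorem, applied to the corresponding MCFs, the convergence is smooth on compact sets for $t \in [\frac14,\frac12]$. Thus there is no sequence of counterexamples.
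\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:close}]
Translate time so that $t_1 = -1$, and set $\delta = F(\Sigma_{t_1}) - F(\Sigma_{t_2})$. We may assume that $\delta \leq 2\,\epsilon_2 \leq 1$. If $\delta = 0$, replace it by an arbitrarily small positive number. Constants may now depend on $R_2$.

Fix $\epsilon < 1/(4R_2)$ so small that Proposition \ref{p:mono} applies and that $|P(\Sigma) - P_*| \leq 1/(8R_2)$ for all $\epsilon$-close $\Sigma$. Let $\eta$ be given by Lemma \ref{l:reg}, and take $\epsilon_2 \leq \eta$. Since $F$ is monotone, $|F(\Sigma_t) - F(\cC)| \leq \eta$ for all $t$.

\vskip1mm
\noindent
{\bf Step 1}: \emph{Iteration.} Suppose that the flow is $\epsilon$-close on $[0,s]$. For integers $j \in [0,s]$, set
\begin{align}
P_j = P(\Sigma_j) \, , \qquad I_j = [\,q_{P_j}^2\, w\,]_j \, , \qquad \ell_j = \big( \Lambda(\Sigma_j) - K\,F(\Sigma_0) \big)/c_0 \, .
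\end{align}
We have $I_j \leq C$ and, by the Cauchy-Schwarz inequality, $|\ell_j| \leq C\,(\sqrt{I_j} + \delta)$. Proposition \ref{p:mono} and Lemma \ref{l:discrete}, with $m = \lfloor s \rfloor$, give the following alternative. Either $s \leq 9\,\delta^{-1/3}$, or there are integers $0 \leq a \leq b \leq s$ with
\begin{align} \label{e:alt}
a ,\; s-b \leq 5\,\delta^{-\frac13} \, , \qquad \sqrt{I_a} + \sqrt{I_b} + |P_a - P_b| \leq C\,\delta^{\frac13} \, .
\end{align}

\vskip1mm
\noindent
{\bf Step 2}: \emph{The flow stays close.} For any $t' \leq t$, \eqr{e:huisken} gives
\begin{align} \label{e:Q}
Q(t) - Q(t') \leq C \int_{t'}^t \sqrt{E} \leq C\, \sqrt{(t-t')\,\delta} \, .
\end{align}
We claim that if $s \leq 0$, or if the flow is $\epsilon$-close on $[0,s]$, then
\begin{align} \label{e:Qs}
Q(s) \leq C\, \big( Q(-1) + \delta^{\frac13} \big) \, .
\end{align}
For $s \leq 9\,\delta^{-1/3}$ this follows from \eqr{e:Q}. Otherwise, take $a$ and $b$ as in \eqr{e:alt}. By \eqr{e:g} and \eqr{e:axis}, $|P_a - P_*|^2 \leq C\,|g(\Sigma_a,P_*)|^2 \leq C\,Q(a)$. Hence
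\begin{align}
Q(b) \leq 2\,I_b + C\,|P_b - P_*|^2 \leq C\,Q(a) + C\,\delta^{\frac23} \, .
\end{align}
Applying \eqr{e:Q} on $[-1,a]$ and on $[b,s]$ now proves \eqr{e:Qs}.

Hypothesis (1) gives $Q(-1) \leq C\,(\epsilon_1^2 + 1/R_1)$. Choose $\epsilon_1$, $\epsilon_2$ and $1/R_1$ so small that the right side of \eqr{e:Qs} is at most $\eta$. Then $Q \leq \eta$ on $[-1,0]$. If $s \in [0,t_2]$ and $Q \leq \eta$ on $[-1,s-\frac12]$, then the flow is $\epsilon$-close on $[0,s]$ by Lemma \ref{l:reg}, so $Q(s) \leq \eta$ by \eqr{e:Qs}. By induction in steps of $\frac12$, we get $Q \leq \eta$ on $[-1,t_2]$. Consequently, the flow is smooth in $B_{1/\epsilon}$ and $\epsilon$-close on $[-\frac34,t_2]$.

\vskip1mm
\noindent
{\bf Step 3}: \emph{The $L^2$ bound.} Let $U_t$ be the graph function of $\Sigma_t$ over $\Omega = B_{3R_2} \cap \cC$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Since $|\partial_t U| \leq 2\,|\phi|$,
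\begin{align} \label{e:U}
\| U_t - U_{t'} \| \leq C\, \sqrt{|t-t'|\,\delta} \qquad \text{for } t,t' \in [-\tfrac34,t_2] \, .
\end{align}
We claim that
\begin{align} \label{e:L2}
\| U_s - U_0 \| \leq C\,\delta^{\frac13} \qquad \text{for all } s \in [0,t_2] \, .
\end{align}
By \eqr{e:U} and Step 1, it is enough to bound $\|U_a - U_b\|$ for $a$ and $b$ as in \eqr{e:alt}. Let $x_a \in \Sigma_a$ and $x_b \in \Sigma_b$ lie over the same point of $\Omega$. On the segment between them, the derivative of $q_{P_a}$ along the outward normal of $\cC$ is at least $2\,(\sqrt{2k} - \epsilon) - 8R_2\,|P_a - P_*| \geq 1$. Therefore
\begin{align}
|U_a - U_b| \leq |q_{P_a}(x_a) - q_{P_a}(x_b)| \leq |q_{P_a}(x_a)| + |q_{P_b}(x_b)| + C\,|P_a - P_b| \, .
\end{align}
Taking $L^2$ norms and using \eqr{e:alt} proves \eqr{e:L2}.

\vskip1mm
\noindent
{\bf Step 4}: \emph{The pointwise bound.} The graph function solves a quasilinear, uniformly parabolic equation with no explicit dependence on time. Interior estimates bound each of its derivatives on $\Omega \times [-\frac12,t_2]$. For $s \in [0,t_2]$, the difference $V_{\tau} = U_{s+\tau} - U_{\tau}$ therefore solves a homogeneous linear parabolic equation on $\Omega \times [-\frac12,0]$, with uniform bounds on the ellipticity and on the coefficients and their derivatives. The interior estimates for this equation, together with \eqr{e:U} and \eqr{e:L2}, give
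\begin{align}
\| U_s - U_0 \|_{C^3(B_{2R_2} \cap \cC)} \leq C \sup_{\tau \in [-\frac12,0]} \| V_{\tau} \| \leq C\,\delta^{\frac13} \, .
\end{align}
Since $U_0$ is small in $C^3$ and has bounded higher derivatives, the implicit function theorem writes $B_{R_2} \cap \Sigma_s$ as a normal graph over part of $\Sigma_0$, with $C^3$ norm at most $C\,\delta^{1/3}$. This gives \eqr{e:main}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{t:AB}]
By (A) and local regularity, there are $r_i \to 0$ so that $r_i^{-1} M_{r_i^2 s} \to \sqrt{-s}\,\cC$ smoothly on compact subsets of $\{s<0\}$. By repeating terms of this sequence, we can make it tend to zero so slowly that $x_i/r_i$, $s_i/r_i^2$ and $\mu_i/r_i$ all tend to zero. Consider the rescaled MCFs
\begin{align}
\Sigma^i_t = \frac{\e^{t/2}}{r_i}\, \big( M_{s_i - r_i^2\, \e^{-t}} - x_i \big) \, , \qquad 0 \leq t \leq T_i = 2 \log \frac{r_i}{\mu_i} \, .
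\end{align}
Both $\Sigma^i_0$ and $\Sigma^i_1$ converge smoothly to $\cC$, while $\Sigma^i_{T_i} \to \cO(\cC)$ by (B). In particular, $F(\Sigma^i_0)$ and $F(\Sigma^i_{T_i})$ tend to $F(\cC)$. Theorem \ref{t:close} gives $\dist_{R_2}(\Sigma^i_{T_i},\Sigma^i_1) \to 0$. Hence $B_{R_2} \cap \cO(\cC) \subset \cC$, and the two cylinders are equal.
\end{proof}

Since $R_2$ is arbitrary, the uniqueness theorem of \cite{CM2} follows as well. If $\Sigma_{t_i} \to \cC$ along times $t_i \to \infty$ that produce a cylindrical tangent flow, then $F(\Sigma_t) \to F(\cC)$, and Theorem \ref{t:close}, started at time $t_i$, shows that $\Sigma_t \to \cC$. The same argument with $t_i \to -\infty$ gives uniqueness of cylindrical blow downs of ancient flows.

\end{document}
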